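\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trace}{trace}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}

\begin{document}
\title{A Unitary Crossing and the $\mathsf{A}_n$ Bimodules of the Motzkin Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jones and Yang on the Motzkin algebras $M_k(D)$.
The diagram trace is positive exactly for $D\in\{1+2\cos\frac{\pi}{n+1}\mid n\geq 2\}\cup[3,\infty)$, apart from the trivial value $D=1$.
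It then gives the hyperfinite $\mathrm{II}_1$ factor, and for $D<3$ Motzkin diagrams span irreducible bimodules with fusion rule $\mathsf{A}_n$.
Irreducibility comes from a single unitary in $M_2(D)$, which exists for $D\leq 3$, and we show that this bound is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

A family $H_0,\dots,H_{n-1}$ of bimodules over a $\mathrm{II}_1$ factor has fusion rule $\mathsf{A}_n$ if $H_0$ is the trivial bimodule and
\[
H_r\otimes H_1\cong H_{r-1}\oplus H_{r+1},\qquad\text{where } H_{-1}=H_n=0 .
\]
Over the hyperfinite factor, irreducible families of this kind are supplied by general realisation theorems such as \cite{HY}.
Jones and Yang \cite{JY} looked for the most elementary construction, and found one in the Motzkin algebras of Benkart and Halverson \cite{BH}.
Their result has three parts: positivity of the trace, factoriality, and the bimodules.
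These are Theorems \ref{thm:pos}, \ref{thm:factor} and \ref{thm:bim} below.

The bimodules are easy to draw, but the proof takes a good deal of subfactor theory.
Positivity comes from iterated basic constructions, and the tensor product is identified through an index computation.
The hardest point is irreducibility, which amounts to finding a relative commutant and is settled by Ocneanu's compactness theorem \cite{JS}.
The other usual tool here would be Wenzl's estimate \cite{W88}.
Both need the Bratteli diagram to become periodic.

Our observation is that the relative commutant can be found without looking at the Bratteli diagram at all.
For $D\leq 3$ there is a unitary in $M_2(D)$ whose quarter turn is its adjoint.
This one identity forces an element of the relative commutant to have the same conditional expectation on all the large Motzkin algebras, so that it lies in one of them.
The rest is done with isolated points.
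Adding them to a diagram turns each bimodule into a corner of $L^2(M)$, where normality, dimensions and intertwiners can be read off.
They also give explicit preimages under the tensor map.

Several ingredients are borrowed.
For positivity we follow the familiar Temperley--Lieb argument with Wenzl's recursion and paths \cite{W87,GHJ,KL}, applied to the idempotents of \cite{JY}.
For the relation between Motzkin diagrams and Temperley--Lieb diagrams of parameter $D-1$, see \cite{DG}.
The unitary is Kauffman's crossing \cite{K} in the dilute form of Bellet\^ete and Saint-Aubin \cite{BSA}; a Motzkin version appears in \cite{HT}.
The way we use it descends from the Hewitt--Savage law.
The closest earlier work is that of Gohm and K\"ostler \cite{GK}, who show that commuting squares for a braid group action determine its fixed point algebras (see also \cite{EGK}).
Our proof of factoriality is the one in \cite{JY}, with its two quoted inputs replaced by direct arguments.
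The case $D>3$ uses a product state, as in \cite{J83,PP}.

None of these results is assumed here.
We use only textbook facts on finite von Neumann algebras \cite{EK,JS}: conditional expectations, the commutant on $L^2(M)$, the dimension of a corner, and the definition of the relative tensor product.

One statement of \cite{JY} needs correcting.
The bimodules are said there to be reducible for all $D\geq 3$.
We confirm this for the nontrivial ones when $D>3$, but at $D=3$ they are irreducible.
The explicit list of relative commutants in \cite[Section 4.3]{JY} likewise fails at $D=3$; we do not need it, and for $D>3$ we do not reprove it.
A reader who wants only the $\mathsf{A}_n$ bimodules can skip Section \ref{sec:big}.

\section{Motzkin Algebras}

In this section we fix notation and construct the idempotents.
Throughout, $D$ is real, $D\neq 0,1$, and $d=D-1$.
(At $D=1$ the trace is a character and its GNS algebra is $\C$.)

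\subsection{Diagrams and the Trace}

A Motzkin $(k,l)$-diagram is a rectangle with $k$ points on top and $l$ on the bottom, some pairs of which are joined by disjoint strings, taken up to isotopy.
The other points are called isolated.
Let $\bM(k,l)$ be the complex vector space with these diagrams as a basis.
The product $xy$ stacks $x$ on top of $y$.
A closed loop is replaced by the factor $D$, and a string with a loose end is erased.
The adjoint $x^*$ is the reflection exchanging top and bottom, extended antilinearly, and $x|y$ places $x$ to the left of $y$.
In formulas, products are taken before juxtapositions, and juxtapositions before sums.

The Motzkin algebra is $M_k(D)=\bM(k,k)$, with unit $1_k$.
We write $1$ for $1_1$ and embed $M_k(D)$ in $M_{k+1}(D)$ by $x\mapsto x|1$.
Let $\iota\in\bM(1,0)$ be an isolated point, $\iota_k=\iota|\cdots|\iota\in\bM(k,0)$, $\cu\in\bM(2,0)$ the arc, and $\ca=\cu^*$.
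We will use the projections
\[
f_k=\iota_k\iota_k^*,\qquad f=f_1,\qquad g=1-f .
\]
Inserting $f$ anywhere on a string erases it. So $f$ and $g$ slide along strings; for instance $(g|1)\cu=(1|g)\cu$.

Let $E(x)$ and $E'(x)$ be obtained from $x$ by joining its rightmost, respectively leftmost, top and bottom points.
Thus $E(x)=(1_{k-1}|\ca)(x|1)(1_{k-1}|\cu)$ on $M_k(D)$, and
\[
E(1)=D,\qquad E(g)=d,\qquad E(\cu\ca)=1_1 .
\]
On $M_k(D)$ put $\Tr=E^k$ and $\tr=D^{-k}\Tr$.
Since $\Tr$ only counts loops, it does not matter on which side a string is closed.
We have $\Tr(xy)=\Tr(yx)$, $\Tr(x^*)=\overline{\Tr(x)}$, $\Tr(x|y)=\Tr(x)\Tr(y)$ and
\begin{equation}\label{eq:close}
\Tr((x|1)y)=\Tr(xE(y)),\qquad \Tr((1|x)y)=\Tr(xE'(y))
\end{equation}
whenever the sizes match.
In particular $\tr$ is a trace on $\bigcup_k M_k(D)$.

\subsection{The Jones--Wenzl Idempotents}

Put $d_0=1$, $d_1=d$ and $d_{r+1}=d\,d_r-d_{r-1}$.
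Let $g_0=1_0$ and $g_1=g$. For $r\geq1$, as long as $d_1,\dots,d_r>0$, let
\begin{equation}\label{eq:jw}
w_r=\sqrt{d_{r-1}/d_r}\;(g_r|1)(1_{r-1}|\cu),\qquad g_{r+1}=g_r|g-w_rw_r^* .
\end{equation}
These are the idempotents of \cite{JY}.
The coefficient of $1_r$ in $g_r$ is always $1$, because $w_rw_r^*$ factors through $r-1$ points.

\begin{lemma}\label{lem:jw}
Whenever the elements involved are defined, we have:
\begin{enumerate}
\item $g_r$ is a projection and $g_r=(g_{r-1}|g)g_r$;
\item $E(g_r)=(d_r/d_{r-1})g_{r-1}$, and so $\Tr(g_r)=d_r$;
\item $g_r$ is killed by $\iota^*$ at any top point and by $\ca$ at any two adjacent top points;
\item $w_r^*w_r=g_{r-1}$ and $w_r=(g_r|g)w_rg_{r-1}$;
\item $g_r\bM(r,s)g_s$ is $\C g_r$ if $r=s$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements 1--3 are clear for $r=1$. Assume them for $r$, and let $d_r>0$.
Then $w_r^*w_r=(d_{r-1}/d_r)E(g_r)=g_{r-1}$.
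The rest of 4 holds because $g_r$ absorbs $g_{r-1}|1$ and $1_{r-1}|g$, and $g$ slides around the arc.

So $w_rw_r^*$ is a subprojection of $g_r|g$. This gives 1 for $r+1$, and also $w_r^*g_{r+1}=0$.
The latter says that $\ca$ at the last two points kills $g_{r+1}$, and the other operations in 3 already kill $g_r|g$.
From $E(\cu\ca)=1$ we get $E(g_{r+1})=(d-d_{r-1}/d_r)g_r$, which is 2.

A diagram other than an identity has an isolated point, or an arc joining two adjacent points of one edge: look inside an innermost arc.
Hence 5 follows from 3 and its adjoint.
\end{proof}

\section{The $C^*$-Algebras}

We call $D$ \emph{admissible} if $D=1+2\cos\frac{\pi}{n+1}$ for an integer $n\geq 2$, or if $D\geq 3$, in which case we put $n=\infty$.
A \emph{path} of length $k$ is a sequence of integers $\alpha=(\alpha_0,\dots,\alpha_k)$ with $\alpha_0=0$, $0\leq\alpha_i<n$ and $|\alpha_{i+1}-\alpha_i|\leq 1$.
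Let $l_{k,r}$ be the number of such paths ending at $r$.
The aim of this section is the following.

\begin{theorem}\label{thm:pos}
The trace $\tr$ on $\bigcup_k M_k(D)$ is positive semidefinite if and only if $D$ is admissible.
In that case the image $A_k$ of $M_k(D)$ in the GNS representation satisfies:
\begin{enumerate}
\item $A_k\cong\bigoplus_{r=0}^{\min(k,n-1)}\mathrm{Mat}_{l_{k,r}}(\C)$, and a minimal projection of the $r$-th summand has trace $d_r/D^k$;
\item the $r$-th summand of $A_k$ is contained once in the $s$-th summand of $A_{k+1}$ if $|r-s|\leq1$, and not at all otherwise;
\item $M_k(D)\to A_k$ is injective if and only if $k<n$.
\end{enumerate}
\end{theorem}

So the Bratteli diagram is that of walks on the graph $\mathsf{A}_n$ with a loop at each vertex.

\subsection{The Possible Values of $D$}

If $d\geq2$ the sequence $d_r$ is increasing. If $d=2\cos\theta$ with $0<\theta<\pi$, then $d_r=\sin((r+1)\theta)/\sin\theta$.
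So for admissible $D$ we have $d_r>0$ for $r<n$, and $d_n=0$ when $n$ is finite.

Suppose that $\tr$ is positive semidefinite.
Then $D>0$, since $\tr(f^*f)=1/D$.
Whenever $d_0,\dots,d_{r-1}>0$, the projection $g_r$ is defined and $d_r=\Tr(g_r^*g_r)\geq0$.
In particular $d>0$.
If $d<2$, write $d=2\cos\theta$ with $0<\theta<\pi/2$, and let $n\geq2$ be least with $(n+1)\theta\geq\pi$.
Then $d_0,\dots,d_{n-1}>0$, so $d_n\geq0$.
As $(n+1)\theta<3\pi/2$, this forces $(n+1)\theta=\pi$. Hence $D$ is admissible.

\subsection{Matrix Units from Paths}

From now on $D$ is admissible.
Call $x\in\bM(k,l)$ \emph{negligible} if $\Tr(xy)=0$ for all $y\in\bM(l,k)$, and let $\bA(k,l)$ be the quotient by these elements.
By the trace property and \eqref{eq:close}, products, adjoints, juxtapositions and $\Tr$ pass to the quotients.
If $n$ is finite, $g_n$ is negligible, because $\Tr(g_ny)=\Tr(g_nyg_n)$ is a multiple of $d_n=0$.

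For $0\leq r<n$ put
\[
u_{r,r-1}=w_r\ \ (r\geq1),\qquad u_{r,r}=g_r|\iota,\qquad u_{r,r+1}=g_{r+1}.
\]
Then $u_{r,s}=(g_r|1)u_{r,s}g_s$. By \eqref{eq:jw} and Lemma \ref{lem:jw},
\[
\sum_s u_{r,s}u_{r,s}^*=g_r|1,\qquad u_{r,s}^*u_{r,t}=\delta_{st}\,g_s ,
\]
and in $\bA$ the term with $s=n$ can be dropped.
Let $u_{(0)}=1_0$. If the path $\alpha$ ends at $r$ and $\alpha s$ is its extension by one step to $s$, let $u_{\alpha s}=(u_\alpha|1)u_{r,s}$.
By induction on $k$, for paths $\alpha,\beta$ of length $k$ we have $u_\alpha=u_\alpha g_{\alpha_k}$ and
\begin{equation}\label{eq:paths}
\sum_\alpha u_\alpha u_\alpha^*=1_k,\qquad u_\alpha^*u_\beta=\delta_{\alpha\beta}\,g_{\alpha_k}\qquad\text{in }\bA .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By \eqref{eq:paths}, the elements $u_\alpha u_\beta^*$ with $\alpha_k=\beta_k$ are matrix units, and $\Tr(u_\alpha u_\alpha^*)=d_{\alpha_k}>0$.
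They span $\bA(k,k)$, because
\[
x=\sum_{\alpha,\beta}u_\alpha(u_\alpha^*xu_\beta)u_\beta^*
\]
and Lemma \ref{lem:jw}(5) applies to the middle factor.
So $\tr$ is positive definite on $\bA(k,k)$. This proves positivity, identifies $A_k$ with $\bA(k,k)$, and gives 1.
Statement 2 is the identity
\begin{equation}\label{eq:branch}
u_\alpha u_\beta^*|1=\sum_s u_{\alpha s}u_{\beta s}^* .
\end{equation}
If $k<n$ no term was dropped, so \eqref{eq:paths} holds in $\bM$ itself. Then $M_k(D)$ is spanned by the $u_\alpha u_\beta^*$, whose images in $A_k$ are independent.
If $k\geq n$, the nonzero element $g_n|1_{k-n}$ is negligible.
\end{proof}

\section{The $\mathrm{II}_1$ Factor and Its Relative Commutants}

Let $M$ be the von Neumann algebra generated by $\bigcup_k A_k$ in the GNS representation, with its faithful normal trace $\tr$.
The shift $\rho(x)=1|x$ preserves $\tr$, so it extends to a normal endomorphism of $M$.
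Clearly $A_k$ commutes with $\rho^k(M)$.

\begin{theorem}\label{thm:factor}
Let $D$ be admissible.
\begin{enumerate}
\item $M$ is the hyperfinite $\mathrm{II}_1$ factor.
\item If $D\leq3$, then $\rho^k(M)'\cap M=A_k$ for all $k\geq0$.
\item If $D>3$ and $k\geq1$, then $g_k(\rho^k(M)'\cap M)g_k$ is not contained in $A_k$.
\end{enumerate}
\end{theorem}

We write $\EE_j$ for the trace-preserving conditional expectation of $M$ onto $A_j$.
By \eqref{eq:close} it equals $D^{-1}E$ on $A_{j+1}$. For every $x\in M$ we have $\|x-\EE_jx\|_2\to0$.

\subsection{Factoriality}

\begin{proof}[Proof of Theorem \ref{thm:factor}(1)]
Let $z\in M$ be central with $\tr(z)=0$, so that $\tau(x)=\tr(zx)$ is tracial.
The projections $f_m|1_N$ and $1_N|f_m$ are equivalent through $\iota_m|1_N|\iota_m^*$.
Also $\tr(\EE_Nz|f_m)=\tr(z)\tr(f_m)=0$. Hence
\[
|\tau(f_m)|=\bigl|\tr\bigl((z-\EE_Nz)(1_N|f_m)\bigr)\bigr|\leq\|z-\EE_Nz\|_2 ,
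\]
and letting $N\to\infty$ gives $\tau(f_m)=0$ for all $m\geq0$.

Fix $k$ and $r\leq\min(k,n-1)$.
By \eqref{eq:branch}, $f_{k-r}|1_r$ is the sum of $u_\alpha u_\alpha^*$ over the paths of length $k$ that stay at $0$ for $k-r$ steps.
One of these ends at $r$ and the others end lower.
By induction on $r$, $\tau$ vanishes on every summand of $A_k$. So $z=0$ and $M$ is a factor.
It is hyperfinite by construction, and of type $\mathrm{II}_1$ since $0<\tr(f_m)=D^{-m}\to0$.
\end{proof}

\subsection{The Relative Commutants for $D\leq 3$}

Since $0<d\leq2$, we can choose $\omega\in\C$ with $|\omega|=1$ and $\omega^2+\bar\omega^2=-d$.
Put $c=(g|g)\cu$, so that $c^*c=d$, and $t=\iota|g|\iota^*$. The \emph{crossing} is
\[
\sigma=\omega\,(g|g)+\bar\omega\,cc^*+t+t^*+f|f\ \in A_2 ,
\]
and we set $\sigma_j=1_{j-1}|\sigma\in A_{j+1}$.

\begin{lemma}\label{lem:cross}
$\sigma$ is unitary, and $\EE_j(\sigma_jy\sigma_j^*)=\EE_{j-1}(y)$ for all $j\geq1$ and $y\in A_j$.
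\end{lemma}

\begin{proof}
The first two terms of $\sigma$ form a unitary in the corner of $g|g$, because $\omega^2+\bar\omega^2+d=0$.
Since $tt^*=f|g$ and $t^*t=g|f$, the other three form a unitary in the complementary corner.

Next, a quarter turn takes $\sigma$ to $\sigma^*$:
\begin{equation}\label{eq:turn}
(\sigma^*|1)(1|\cu)=(1|\sigma)(\cu|1).
\end{equation}
Indeed the turn exchanges $g|g$ with $cc^*$ and $t$ with $t^*$, and it fixes $f|f$.
Explicitly, both sides of \eqref{eq:turn} are equal to
\[
\bar\omega\,(g|c)+\omega\,(c|g)+\iota|g|\iota+(1|\iota|1)c\,\iota^*+\iota_3\iota^* .
\]
By definition $E(\sigma_jy\sigma_j^*)=v^*(y|1_2)v$ with $v=(\sigma_j^*|1)(1_j|\cu)$.
By \eqref{eq:turn}, $v=\sigma_{j+1}(1_{j-1}|\cu|1)$.
The unitary $\sigma_{j+1}$ commutes with $y|1_2$, so
\[
E(\sigma_jy\sigma_j^*)=(1_{j-1}|\ca|1)(y|1_2)(1_{j-1}|\cu|1)=E(y)|1 .
\]
Now divide by $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}(2)]
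Let $x\in\rho^k(M)'\cap M$ and $N\geq j>k$.
Put $y=\EE_Nx$ and $b=\sigma_j\sigma_{j+1}\cdots\sigma_N$.
Apply $\EE_N,\EE_{N-1},\dots,\EE_j$ in turn to $byb^*$.
Since $\sigma_j,\dots,\sigma_{i-1}\in A_i$, Lemma \ref{lem:cross} shows that $\EE_i$ removes the innermost crossing $\sigma_i$ and replaces $\EE_iy$ by $\EE_{i-1}y$. Thus
\[
\EE_j(byb^*)=\EE_{j-1}y=\EE_{j-1}x .
\]
On the other hand $b$ is a unitary in $\rho^k(M)$, so $bxb^*=x$. Therefore
\[
\|\EE_jx-\EE_{j-1}x\|_2=\|\EE_j(b(x-y)b^*)\|_2\leq\|x-\EE_Nx\|_2 .
\]
Letting $N\to\infty$ gives $\EE_jx=\EE_{j-1}x$ for all $j>k$. Hence $x=\EE_kx\in A_k$.
\end{proof}

\subsection{The Relative Commutants for $D>3$}\label{sec:big}

Write $d=\lambda+\lambda^{-1}$ with $\lambda>1$, and let $V$ have orthonormal basis $v_{-1},v_0,v_1$.
Much as in \cite{BH}, we represent $x\in\bM(k,l)$ by an operator $F(x):V^{\otimes l}\to V^{\otimes k}$. Through strings act as the identity, and isolated points and arcs act by
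\[
F(\iota)=v_0,\qquad F(\cu)=\sum_i\lambda^{-i/2}\,v_i\otimes v_{-i}
\]
and their adjoints.
These satisfy the relations by which a product of diagrams is reduced:
\begin{gather*}
(\ca|1)(1|\cu)=1=(1|\ca)(\cu|1),\qquad (\iota^*|1)\cu=\iota=(1|\iota^*)\cu,\\
\ca\cu=D,\qquad \iota^*\iota=1_0 .
\end{gather*}
So $F$ preserves products and adjoints and takes $|$ to $\otimes$.

Let $Kv_i=\lambda^iv_i$.
Under $F$, the map $E'$ is the partial trace against $K$ in the first factor. Hence
\[
\Tr(x)=\trace(K^{\otimes m}F(x)),\qquad x\in M_m(D)=A_m .
\]
Moreover $F(x)$ commutes with $K^{\otimes m}$, as it preserves the sum of the indices of a basis vector.

\begin{proof}[Proof of Theorem \ref{thm:factor}(3)]
Let $P$ be the projection of $V$ onto $\C v_1$. Since $\trace K=D$, the formula
\[
\psi(x)=D^{-m}\trace\bigl((P^{\otimes k}\otimes K^{\otimes m})F(x)\bigr),\qquad x\in A_{k+m},
\]
defines a state on $\bigcup_jA_j$.
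As $P\leq K$, we have $\psi\leq D^k\tr$. So $\psi=\tr(h\,\cdot)$ for some $h\in M$, by the Radon--Nikodym theorem.

For $a\in A_m$, the operator $F(1_k|a)$ commutes with $P^{\otimes k}\otimes K^{\otimes m}$. Thus $\psi(\rho^k(a)x)=\psi(x\rho^k(a))$, which means that $h\in\rho^k(M)'\cap M$.
Since $F(g)v_1=v_1$ and $F(\ca)(v_1\otimes v_1)=0$, the recursion \eqref{eq:jw} shows that $F(g_k)$ fixes $v_1^{\otimes k}$. So $\psi(g_kxg_k)=\psi(x)$, that is, $h=g_khg_k$.

Take $x=1_{k-1}|\cu\ca$, for which $\EE_kx=D^{-1}$.
If $h$ were in $A_k$ we would have $\psi(x)=\tr(h\,\EE_kx)=D^{-1}$. But
\[
\psi(x)=D^{-1}\langle(P\otimes K)F(\cu),F(\cu)\rangle=D^{-1}\lambda^{-2}.\qedhere
\]
\end{proof}

\section{Bimodules and Their Fusion Rule}

For a projection $p\in A_k$ let $H_m(p)=\bA(m,k+m)(p|1_m)$, with
\[
\langle\xi,\eta\rangle=\tr(\xi\eta^*),\qquad a\cdot\xi\cdot b=a\,\xi\,(1_k|b)\quad(a,b\in A_m).
\]
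The embeddings $\xi\mapsto\xi|1$ respect this structure. Let $H(p)$ be the completion of $\bigcup_mH_m(p)$.
These are the spaces of \cite[Section 5.2]{JY}, with the pictures turned through a right angle.
Put $H_r=H(g_r)$ for $0\leq r<n$, so that $H_0=L^2(M)$.

\begin{theorem}\label{thm:bim}
Let $D$ be admissible.
\begin{enumerate}
\item $H(p)$ is an $M$--$M$ bimodule with left and right dimension $\Tr(p)$, and $H(p)\otimes_MH(q)\cong H(p|q)$.
\item Every $H(p)$ is a finite direct sum of copies of the $H_r$, and
\[
H_i\otimes_MH_j\cong H_{|i-j|}\oplus H_{|i-j|+2}\oplus\cdots\oplus H_{\min(i+j,\;2n-2-i-j)} .
\]
In particular the $H_r$ have fusion rule $\mathsf{A}_n$.
\item If $D\leq3$, the $H_r$ are irreducible and pairwise inequivalent. If $D>3$, then $H_r$ is reducible for every $r\geq1$.
\end{enumerate}
\end{theorem}

\subsection{The Bimodules as Corners}

\begin{proposition}\label{prop:corner}
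Let $p,q\in A_k$ be projections.
Then $H(p)\cong f_kL^2(M)p$, with $M$ acting on both sides through $\rho^k$.
Its left and right dimensions are $\Tr(p)$, and
\[
\Hom_{M,M}(H(p),H(q))\cong p\,(\rho^k(M)'\cap M)\,q .
\]
\end{proposition}

\begin{proof}
The map $\xi\mapsto\iota_k|\xi$ takes $H_m(p)$ onto $f_kA_{k+m}p$, with inverse $x\mapsto(\iota_k^*|1_m)x$.
It commutes with the embeddings, multiplies inner products by $D^{-k}$, and sends $a\cdot\xi\cdot b$ to $\rho^k(a)(\iota_k|\xi)\rho^k(b)$.
This gives the isomorphism. In particular the inner product is positive definite and both actions extend normally to $M$.

Since $f_kA_{k+m}f_k=f_k|A_m$, we have $f_kMf_k=\rho^k(M)f_k$. So the left action is that of the whole corner $f_kMf_k$, and the left dimension is $\tr(p)/\tr(f_k)=\Tr(p)$.
The commutant of this corner on $f_kL^2(M)$ is given by right multiplication by $M$, which is faithful as $M$ is a factor.
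Right multiplication by $x$ is therefore a bimodule map exactly when $x\in\rho^k(M)'$. Cutting by $p$ and $q$ gives the intertwiners.

Finally, let $\bar p$ be $p$ rotated by a half turn. For $\xi\in H_m(p)$, let $\bar\xi\in H_m(\bar p)$ be $\xi^*$ with its first $k$ top points bent down around the left side.
The map $\xi\mapsto\bar\xi$ is an antilinear bijection with $\overline{a\cdot\xi\cdot b}=b^*\cdot\bar\xi\cdot a^*$. It is isometric because $\bar\xi\bar\xi^*=(E')^k(\xi^*\xi)$.
So the right dimension of $H(p)$ is the left dimension of $H(\bar p)$, namely $\Tr(\bar p)=\Tr(p)$.
\end{proof}

\subsection{The Tensor Map}

A vector $\eta$ is left bounded if $\|x\cdot\eta\|\leq C\|x\|_2$ for some $C$ and all $x\in M$. Right bounded vectors are defined likewise.
The product $H(p)\otimes_MH(q)$ is the completed span of the $\xi\otimes\eta$ with $\eta$ left bounded, where
\[
\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\langle\xi\cdot\langle\eta,\eta'\rangle_M,\xi'\rangle,
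\qquad \tr(x\langle\eta,\eta'\rangle_M)=\langle x\cdot\eta,\eta'\rangle .
\]
It follows that $\xi\otimes\eta$ is continuous in $\xi$, and also in $\eta$ when $\xi$ is right bounded.

\begin{proposition}\label{prop:tensor}
For projections $p\in A_k$ and $q\in A_l$, the formula
\[
T(\xi\otimes\eta)=\xi\,(1_k|\eta),\qquad \xi\in H_m(p),\ \eta\in H_m(q),
\]
defines a unitary bimodule map $T:H(p)\otimes_MH(q)\to H(p|q)$.
\end{proposition}

\begin{proof}
For $\eta,\eta'\in H_m(q)$ we have $\langle x\cdot\eta,\eta'\rangle=\tr(x\eta\eta'^*)$.
So vectors of finite level are left bounded, with $\langle\eta,\eta'\rangle_M=\eta\eta'^*$. By the map $\xi\mapsto\bar\xi$ they are right bounded too.
Hence the tensors in the statement span a dense subspace.
The formula respects the embeddings and both actions, and
\[
\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\tr\bigl(\xi(1_k|\eta\eta'^*)\xi'^*\bigr)=\langle\xi(1_k|\eta),\xi'(1_k|\eta')\rangle .
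\]
So $T$ is an isometric bimodule map.

For surjectivity let $m\geq l$ and $\eta=q|\iota_l^*|1_{m-l}\in H_m(q)$, so that $\eta^*\eta=q|f_l|1_{m-l}$.
For $\zeta\in H_m(p|q)$ we have $\zeta(1_k|\eta^*)\in H_m(p)$ and
\[
T\bigl(\zeta(1_k|\eta^*)\otimes\eta\bigr)=\zeta\cdot f_l .
\]
Thus the range of $T$ contains $H(p|q)\cdot f_l$.
Its orthogonal complement is then a normal right $M$-module killed by $f_l\neq0$. As $M$ is a factor, that module is zero.
\end{proof}

\subsection{The Fusion Rule}

\begin{proof}[Proof of Theorem \ref{thm:bim}]
Statement 1 is contained in Propositions \ref{prop:corner} and \ref{prop:tensor}.

Call projections $p\in A_k$ and $q\in A_l$ equivalent if $p=vv^*$ and $q=v^*v$ for some $v\in p\bA(k,l)q$.
Then $\xi\mapsto\xi(v|1_m)$ is an isomorphism $H(p)\cong H(q)$.
Orthogonal sums of projections give direct sums of bimodules.
So the recursion $g_r|g_1=w_rw_r^*+g_{r+1}$ already says that
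\[
H_r\otimes_MH_1\cong H_{r-1}\oplus H_{r+1}\qquad(1\leq r<n),
\]
with the last term absent when $r+1=n$.

For the general rule, note that $u_\alpha u_\alpha^*$ is equivalent to $g_{\alpha_k}$.
So every projection $p\in A_k$ is an orthogonal sum of projections equivalent to the $g_r$, with multiplicities $\dim p\bA(k,r)g_r$.
The Grothendieck group of projections is therefore free on the classes $[g_r]$, $r<n$, and juxtaposition makes it a ring.
Let $U_0=1$, $U_1=[g_1]$ and $U_{r+1}=U_rU_1-U_{r-1}$ in this ring. By \eqref{eq:jw}, $U_r=[g_r]$ for $r<n$.
The product formula for Chebyshev polynomials gives
\[
U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\cdots+U_{i+j}.
\]
If $n$ is finite then $U_n=0$, so $U_{n+s}=-U_{n-s}$ for $0\leq s\leq n$ by the recursion.
For $i,j<n$ with $i+j\geq n$, the terms with indices from $2n-i-j$ to $i+j$ therefore cancel. This proves 2.

Let $D\leq3$ and $r,s<n$, and choose $k\geq r,s$.
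The projection $q_r=g_r|f_{k-r}\in A_k$ is equivalent to $g_r$ through $g_r|\iota_{k-r}$.
By Proposition \ref{prop:corner} and Theorem \ref{thm:factor}(2),
\[
\Hom_{M,M}(H_r,H_s)\cong q_rA_kq_s\cong g_r\bA(r,s)g_s ,
\]
which is $\C$ if $r=s$ and $0$ otherwise.
If $D>3$ and $r\geq1$, then $\Hom_{M,M}(H_r,H_r)\cong g_r(\rho^r(M)'\cap M)g_r$ is larger than $\C g_r$ by Theorem \ref{thm:factor}(3). This proves 3.
\end{proof}

\begin{remark}
The bimodule $H_{k,r}$ of \cite[Section 5.4]{JY} is $H(g_r|f_{k-r})\cong H_r$. So Theorem \ref{thm:bim} gives the fusion rule for that whole family; the upper limit printed there should be truncated as above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSA} J. Bellet\^ete and Y. Saint-Aubin, \emph{Fusion and monodromy in the Temperley--Lieb category}, arXiv:1802.09203.

\bibitem{BH} G. Benkart and T. Halverson, \emph{Motzkin algebras}, European J. Combin. 36 (2014), 473--502.

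\bibitem{DG} S. Doty and A. Giaquinto, \emph{The partial Temperley--Lieb algebra and its representations}, arXiv:2208.04296.

\bibitem{EK} D. E. Evans and Y. Kawahigashi, \emph{Quantum Symmetries on Operator Algebras}, Oxford University Press, 1998.

\bibitem{EGK} D. G. Evans, R. Gohm and C. K\"ostler, \emph{Semi-cosimplicial objects and spreadability}, arXiv:1508.03168.

\bibitem{GK} R. Gohm and C. K\"ostler, \emph{Noncommutative independence from the braid group $\mathbb{B}_\infty$}, Comm. Math. Phys. 289 (2009), 435--482.

\bibitem{GHJ} F. M. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter Graphs and Towers of Algebras}, Springer, 1989.

\bibitem{HY} T. Hayashi and S. Yamagami, \emph{Amenable tensor categories and their realizations as AFD bimodules}, J. Funct. Anal. 172 (2000), 19--75.

\bibitem{HT} D. He and D. Tubbenhauer, \emph{Affine diagram categories, algebras and monoids}, arXiv:2512.05510.

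\bibitem{J83} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{JS} V. F. R. Jones and V. S. Sunder, \emph{Introduction to Subfactors}, Cambridge University Press, 1997.

\bibitem{JY} V. F. R. Jones and J. Yang, \emph{Motzkin algebras and the $A_n$ tensor categories of bimodules}, Internat. J. Math. 32 (2021). Our references are to the text of arXiv:2008.04487.

\bibitem{K} L. H. Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{KL} L. H. Kauffman and S. L. Lins, \emph{Temperley--Lieb Recoupling Theory and Invariants of 3-Manifolds}, Princeton University Press, 1994.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{W87} H. Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\bibitem{W88} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988), 349--383.

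\end{thebibliography}

\end{document}
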